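\documentclass[a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\sHom}{\mathcal{H}\mathrm{om}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

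\title[Elementary modifications in Hermitian $K$-theory]{Elementary modifications in Hermitian $K$-theory: The connecting homomorphism and Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC classes: 19G38, 11E81, 14M15.}

\begin{document}
\begin{abstract}
We give short proofs of the two main theorems of Huang and Xie: the blow-up description of the connecting homomorphism in Hermitian $K$-theory, and the additive basis for Grassmannians. Both follow from one functor, the elementary modification of a form along a Lagrangian on a divisor, which compares the Bott sequence directly with the localization sequence. For Grassmannians we group the Schubert cells into singletons and pairs, and check the basis on one group at a time. We also supply a twist that is needed in the definition of the hyperbolic basis elements.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
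\tableofcontents

\section{Introduction}

To compute with a localization sequence, one has to know its connecting homomorphism. In Witt theory, Balmer and Calm\`es described this map by means of a blow-up \cite{BC09}, and used the description to compute the Witt groups of Grassmannians \cite{BC12}. Huang and Xie \cite{HX} lifted both results to Hermitian $K$-theory. The purpose of this note is to derive their two theorems from a single construction.

Let $\iota:Z\to X$ be a closed immersion of codimension $c\geq2$ between regular schemes. Write $B$ for the blow-up, $E$ for the exceptional divisor and $U=X-Z=B-E$. Suppose we are given a morphism $\tilde\alpha:B\to Y$ whose restriction $\alpha$ to $U$ is an affine bundle:
\[\xymatrix{
Z\ar[r]^-{\iota}&X&U\ar[l]_-{v}\ar[dl]_-{\tilde v}\ar[d]^-{\alpha}\\
E\ar[u]^-{\tilde\pi}\ar[r]_-{\tilde\iota}&B\ar[u]^-{\pi}\ar[r]_-{\tilde\alpha}&Y.}\]
For a line bundle $L$ on $X$, choose a line bundle $L_Y$ on $Y$ and an isomorphism $\alpha^*L_Y\cong L_U$. As $B$ is regular, this extends to an isomorphism $\tilde\alpha^*L_Y\cong\pi^*L(\lambda E)$ for a unique integer $\lambda=\lambda(L)$. (If $Z$ is disconnected, read $\lambda$ as a locally constant function on $Z$.)

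\begin{theorem}[{\cite[Theorem 1.1]{HX}}]\label{thm:main}
Let $n\in\Z$. The following hold in the homotopy category of spectra.
\begin{enumerate}[leftmargin=25pt,label={\rm(\Alph*)}]
\item If $\lambda(L)\equiv c-1\pmod 2$, the localization sequence splits:
\[\GW^{[n]}(X,L)\simeq\GW^{[n]}(Y,L_Y)\oplus\GW^{[n-c]}(Z,\omega_\iota\otimes L_Z).\]
\item If $\lambda(L)\equiv c\pmod 2$, its connecting homomorphism $\partial$ is the composite
\begin{align*}
\GW^{[n]}(U,L_U)&\xrightarrow{\tilde\iota^*\tilde\alpha^*(\alpha^*)^{-1}}\GW^{[n]}(E,\tilde\iota^*\tilde\alpha^*L_Y)\simeq\GW^{[n]}\big(E,\omega_{\tilde\pi}\otimes\tilde\pi^*(\omega_\iota\otimes L_Z)\big)\\
&\xrightarrow{\ \tilde\pi_*\ }\GW^{[n-c+1]}(Z,\omega_\iota\otimes L_Z)\xrightarrow{\ \eta\cup\ }\GW^{[n-c]}(Z,\omega_\iota\otimes L_Z)[1],
\end{align*}
where $\eta$ is the Bott element and the middle equivalence is square periodicity of twists.
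\end{enumerate}
\end{theorem}

Here is the idea. Let $A$ be a vector bundle on $B$ with a nondegenerate form valued in a line bundle $N$, and let $F\subset A|_E$ be a Lagrangian. The sections of $A$ whose restriction to $E$ lies in $F$ form a vector bundle, on which the form is nondegenerate with values in $N(-E)$. Applied to perfect complexes, this operation gives a map of fibre sequences (Proposition \ref{prop:key}). Part (B) then expresses the naturality of boundary maps.

To state the second theorem, fix $d,m\geq1$ and put $r=d+m$. The boundary of a Young diagram $\Lambda=(\Lambda_1\geq\dots\geq\Lambda_d)$ in the $(d\times m)$-frame is a lattice path from the lower left to the upper right. Number its vertices $0,\dots,r$, and call a vertex a \emph{corner} if the path turns there. In these terms the definitions of \cite{BC12} and \cite{HX} become the following.
\begin{itemize}[leftmargin=20pt]
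\item A diagram $\Pi$ is \emph{even} if all its corners have the same parity. Let $\rho(\Pi)$ be the number of its nonzero rows, and let $\mathfrak A^l_{d,m}$ be the set of even diagrams with $\rho(\Pi)+\Pi_1\equiv l\pmod2$.
\item At a corner where a vertical step is followed by a horizontal one, there sits a box $\gamma$ that can be added to $\Lambda$. The pair $(\Lambda,\gamma)$ is \emph{buffalo-check} if every earlier corner has the opposite parity. For $\gamma$ in row $i$ from the top and column $j$ from the left, put $\ell(\gamma)=i+j-1$. Let $\mathfrak B^l_{d,m}$ be the set of buffalo-check pairs with $\ell(\gamma)\equiv l\pmod 2$.
\end{itemize}
The centers $\gamma$ coloured black in \cite{HX} are those with $\ell(\gamma)\equiv d$; the others are grey.

\begin{theorem}[{cf.\ \cite[Theorem 1.2 and Section 10]{HX}}]\label{thm:grass}
Let $V$ be a vector bundle of rank $r$ with a complete flag over a regular scheme $S$. Let $L$ be a line bundle on $S$, and let $\Delta$ be the determinant of the tautological bundle on $\Gr_d(V)$. For all $l,n\in\Z$, the maps $\mu_\Lambda$ and $\xi_\Pi$ of Definition \ref{def:maps} form an equivalence of spectra
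\[\bigoplus_{(\Lambda,\gamma)\in\mathfrak B^l_{d,m}}K(S)\ \oplus\bigoplus_{\Pi\in\mathfrak A^l_{d,m}}\GW^{[n-|\Pi|]}\big(S,L\otimes(\det V)^{\rho(\Pi)}\big)\xrightarrow{\ \simeq\ }\GW^{[n]}\big(\Gr_d(V),L\otimes\Delta^l\big).\]
\end{theorem}

Taking $V$ trivial and summing over $l=0,1$ gives the total Hermitian $K$-theory of the split Grassmannian. The maps are those of \cite{HX}, with one adjustment: $\mu_\Lambda$ contains a power of $\Delta$ that is not displayed there, where twists are handled modulo squares. This factor cannot be omitted (Remark \ref{rmk:twist}).

We quote five general results: localization, the Bott sequence, homotopy invariance, Grothendieck duality and d\'evissage. All five are also inputs in \cite{HX}. There, the proof of Theorem \ref{thm:main} further uses residue complexes, flat pullbacks for coherent Hermitian $K$-theory, projection formulas and Koszul forms. The proof of Theorem \ref{thm:grass} adds deformation to the normal cone, excess intersection, the projective bundle theorem, projective base change and an induction on $(d,m)$. None of these is needed here, and we do not reprove them. Nor do we use the known Witt groups of Grassmannians. Another route to Grassmannians, through exceptional collections, is taken by Rohrbach \cite{Roh} and by Sood and Xu \cite{SX}. It allows singular bases but assumes characteristic zero.

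Several ingredients are borrowed. The reduction from $Z$ to $E$ is that of \cite{BC09}, and the flag varieties and classes $\xi_\Pi$ come from \cite{BC12}. We use the Poincar\'e categories of \cite{I,II}, and define pushforwards as Calm\`es, Harpaz and Nardin do \cite{CHN}. Elementary modifications of bundles and of quadratic lattices are classical, cf.\ \cite{Mar,Kne}. The closest precedent for Proposition \ref{prop:key} is \cite[Appendix A]{HX}, based on an idea of Schlichting, which relates $\partial$ to $\eta$ through a category of arrows. Our pairing of diagrams is implicit in the induction of \cite{HX}. It parallels the $Sq^2$-computations of \cite{KH,Zib} and the motivic splitting of \cite{Yang}, and we use it as one uses a matching in discrete Morse theory \cite{For}.

\medskip
\noindent\textbf{Convention.} Schemes are separated, Noetherian, finite-dimensional and defined over $\Z[\frac12]$. Functors on complexes are derived, and $\hom$ denotes a mapping spectrum.

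\section{Hermitian \texorpdfstring{$K$}{K}-theory of regular schemes}

\subsection{Poincar\'e categories}
A \emph{Poincar\'e category} \cite{I} is a stable $\infty$-category $\SC$ with a quadratic functor $Q$ from $\SC^{\mathrm{op}}$ to spectra whose bilinear part is $\hom(x,Dy)$ for a duality $D$. We only consider $\Z[\frac12]$-linear ones in which $Q(x)=\hom(x,Dx)^{hC_2}$ is the spectrum of symmetric forms on $x$. A \emph{hermitian functor} is an exact functor $\Phi$ with a natural map $Q(x)\to Q'(\Phi x)$. It is \emph{Poincar\'e} if the induced comparison map $\Phi Dx\to D'\Phi x$ is an equivalence for all $x$. We put $\SC^{[n]}=(\SC,Q[n])$.

The spectrum $\GW(\SC)$ and the hyperbolic map $H:K(\SC)\to\GW(\SC)$ are natural for Poincar\'e functors. Since $2$ is invertible, this is the theory of Schlichting \cite{Sch} used in \cite{HX}; see \cite[Appendix B]{II} for the comparison.

\begin{theorem}[Localization]\label{thm:loc}
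Let $\SC\to\SC''$ be a Poincar\'e functor whose underlying exact functor is a Verdier quotient, with kernel $\SC'$. There is a distinguished triangle
\[\GW(\SC')\to\GW(\SC)\to\GW(\SC'')\to\GW(\SC')[1],\]
natural for commutative squares of Poincar\'e functors.
\end{theorem}
\begin{proof}
See \cite[Corollary 4.4.15]{II}, or \cite[Theorem 6.6]{Sch} for dg categories.
\end{proof}

Recall that an exact functor with a fully faithful adjoint is a Verdier quotient. Let $\Met(\SC)$ be the Poincar\'e category of arrows $y\to x$ in $\SC$, with
\[Q(y\to x)=\fib\big(Q(x)\to Q(y)\big),\qquad D(y\to x)=\big(\fib(Dx\to Dy)\to Dx\big).\]
The target functor $\Met(\SC)\to\SC$ is a Verdier quotient, and its kernel $\{y\to0\}$ is $\SC^{[-1]}$.

\begin{theorem}[Bott sequence]\label{thm:bott}
The composite $K(\SC)\to K(\Met(\SC))\xrightarrow{H}\GW(\Met(\SC))$, whose first map is induced by $x\mapsto\id_x$, is an equivalence. The boundary map
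\[\eta:\GW(\SC)\to\GW(\SC^{[-1]})[1]\]
of the sequence $\SC^{[-1]}\to\Met(\SC)\to\SC$ is, up to a sign convention, the cup product with the Bott element.
\end{theorem}
\begin{proof}
See \cite[Section 4.3]{II} and \cite[Theorem 6.1 and its proof]{Sch}.
\end{proof}

\begin{remark}\label{rmk:eta}
By naturality, $\eta$ commutes with every Poincar\'e functor. Its sign does not affect Theorem \ref{thm:main}. Indeed $\eta\circ\langle-1\rangle=-\eta$, because $1+\langle-1\rangle$ is hyperbolic. So changing the sign amounts to negating the isomorphism of twists in (B).
\end{remark}

\subsection{Schemes}
For a quasi-coherent complex $M$ and a perfect complex $A$ on $X$, put $Q_M(A)=\hom(A\otimes A,M)^{hC_2}$. This is exact in $M$. For $f:X'\to X$ and a quasi-coherent complex $M'$ on $X'$, adjunction gives
\begin{equation}\label{eq:adj}
Q_{M'}(f^*A)=Q_{f_*M'}(A).
\end{equation}
If $N$ is a shifted line bundle, $Q_N$ defines a Poincar\'e category $\Perf(X,N)$ with duality $A^\vee\otimes N$. We write $\GW(X,N)$ for its spectrum and $\GW^{[n]}(X,L)=\GW(X,L[n])$. A subscript $Z$ indicates complexes supported on $Z$.

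The unit $N\to f_*f^*N$ makes $f^*$ a Poincar\'e functor. Tensoring with a line bundle $J$ gives the \emph{square periodicity} $\sigma_J:\GW(X,N)\simeq\GW(X,N\otimes J^2)$, which satisfies $\sigma_JH=H(J\otimes-)$.

Let $X$ be regular. Then perfect complexes are the bounded complexes with coherent cohomology, and they are generated by vector bundles. For closed subsets $Z'\subset Z\subset X$, Theorem \ref{thm:loc} gives a fibre sequence
\begin{equation}\label{eq:loc}
\GW_{Z'}(X,N)\to\GW_Z(X,N)\to\GW_{Z-Z'}(X-Z',N).
\end{equation}
When $Z=X$, we write $\partial_{Z'}$ for its boundary map.

\begin{theorem}[Homotopy invariance]
Pullback along an affine bundle over a regular scheme is an equivalence on $\GW$, for every shift and twist.
\end{theorem}
\begin{proof}
See \cite[Section 9]{Sch}; the case of a trivial bundle suffices, by Mayer--Vietoris.
\end{proof}

\section{Pushforwards}

Let $f:X\to Y$ be a projective morphism of regular schemes, of relative dimension $e$. Then $f_*$ preserves perfect complexes. Let $f^!$ be its right adjoint on quasi-coherent complexes, and let $N$ be a shifted line bundle on $Y$.

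\begin{theorem}[Grothendieck duality]\label{thm:duality}
We have $f^!N\simeq\omega_f\otimes f^*N[e]$. The formation of $f^!N$ and of the counit $f_*f^!N\to N$ commutes with restriction to open subsets of $Y$. For $A$ perfect, the composite
\[f_*\sHom(A,f^!N)\to\sHom(f_*A,f_*f^!N)\to\sHom(f_*A,N)\]
is an equivalence.
\end{theorem}
\begin{proof}
See \cite[Chapters III and VII]{Har} and \cite[Chapter 4]{Lip}.
\end{proof}

Call $\tau:f_*M\to N$ a \emph{trace} if its adjoint $M\to f^!N$ is an equivalence. A trace and the counit $f^*f_*A\to A$ give a natural map
\begin{equation}\label{eq:push}
Q_M(A)\to Q_M(f^*f_*A)=Q_{f_*M}(f_*A)\xrightarrow{\ \tau\ }Q_N(f_*A).
\end{equation}

\begin{proposition}\label{prop:push}
The map \eqref{eq:push} makes $f_*:\Perf(X,M)\to\Perf(Y,N)$ a Poincar\'e functor. These functors are compatible with composition and with restriction to open subsets of $Y$.
\end{proposition}
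\begin{proof}
On bilinear parts, \eqref{eq:push} sends a pairing $A_1\otimes A_2\to M$ to
\[f_*A_1\otimes f_*A_2\to f_*(A_1\otimes A_2)\to f_*M\to N.\]
Hence the comparison map is the equivalence of Theorem \ref{thm:duality}. The counit of a composite adjunction is the composite of the counits. Applied to $(f_*,f^!)$, this shows that traces compose; applied to $(f^*,f_*)$, it shows that the maps \eqref{eq:push} compose. Finally, restriction to an open subset of $Y$ commutes with $f^*$, $f_*$ and their counit, and it takes traces to traces.
\end{proof}

The pushforward of \cite[Section 3]{HX} is given by the same comparison map, written out on residue complexes.

\begin{theorem}[D\'evissage]
For a closed immersion $\iota:Z\to X$ of regular schemes, the map $\iota_*:\GW(Z,\iota^!N)\to\GW_Z(X,N)$ is an equivalence.
\end{theorem}
\begin{proof}
See \cite{Xie}, or \cite{CHN} for this formulation.
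\end{proof}

The connecting homomorphism in Theorem \ref{thm:main} is $\partial=\iota_*^{-1}\partial_Z$.

\section{The connecting homomorphism}

\subsection{On the case of a divisor}
In this subsection $i:E\to B$ is any regular effective divisor in a regular scheme, $j:U\to B$ is its complement, and $N$ is a shifted line bundle on $B$. Consider the triangle
\begin{equation}\label{eq:triangle}
i_*N_E[-1]\xrightarrow{\ \tau\ }N(-E)\to N\to i_*N_E.
\end{equation}
The map $\tau$ is a trace. Indeed, the resolution $\SO(-E)\to\SO$ of $\SO_E$ identifies $i_*i^!N(-E)=\sHom(\SO_E,N(-E))$ with the fibre of $N(-E)\to N$, and the counit with the projection to $N(-E)$.

Form the fibre product of Poincar\'e categories
\[\SM=\Perf(B,N)\times_{\Perf(E,N_E)}\Met(\Perf(E,N_E)).\]
An object $(A,F)$ consists of perfect complexes $A$ on $B$ and $F$ on $E$, with a map $F\to i^*A$. The duality is computed in each factor, and
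\[Q(A,F)=\fib\big(Q_N(A)\to Q_{N_E}(F)\big).\]
The projection $(A,F)\mapsto A$ has the fully faithful left adjoint $A\mapsto(A,0)$, so it is a Verdier quotient. Define the \emph{elementary modification} to be the exact functor
\[\Phi(A,F)=A\times_{i_*i^*A}i_*F.\]

\begin{proposition}\label{prop:key}
The functor $\Phi$ fits into a commutative diagram of Poincar\'e functors
\[\xymatrix{
\Perf(E,N_E[-1])\ar[r]&\Met(\Perf(E,N_E))\ar[r]&\Perf(E,N_E)\\
\Perf(E,N_E[-1])\ar[r]\ar@{=}[u]\ar[d]_-{i_*}&\SM\ar[r]\ar[u]\ar[d]^-{\Phi}&\Perf(B,N)\ar[u]_-{i^*}\ar[d]^-{j^*}\\
\Perf_E(B,N(-E))\ar[r]&\Perf(B,N(-E))\ar[r]^-{j^*}&\Perf(U,N_U).}\]
Consequently $\partial_E\,j^*=i_*\,\eta\,i^*$ as maps $\GW(B,N)\to\GW_E(B,N(-E))[1]$.
\end{proposition}
\begin{proof}
The upper half of the diagram is the definition of $\SM$.

(i) \emph{The hermitian structure.} Put $A'=\Phi(A,F)$. By adjunction, the square defining $A'$ factors $i^*A'\to i^*A$ through $F$. This gives a commutative square, natural in $(A,F)$:
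\[\xymatrix{
Q_N(A)\ar[r]\ar[d]&Q_{N_E}(F)\ar[d]\\
Q_N(A')\ar[r]&Q_{N_E}(i^*A').}\]
By \eqref{eq:adj} and \eqref{eq:triangle}, the fibre of the lower row is $Q_{N(-E)}(A')$. On horizontal fibres we therefore obtain a map $Q(A,F)\to Q_{N(-E)}(A')$, which makes $\Phi$ hermitian.

(ii) \emph{The two lower squares.} By construction, this map lies over the pullback of $N$-valued forms along $A'\to A$. Both $A'\to A$ and $N(-E)\to N$ are equivalences over $U$, so the right square commutes as a square of hermitian functors. If $A=0$, then $A'=i_*F$ and $i^*A'\to F$ is the counit. The map on fibres is then
\[Q_{N_E[-1]}(F)\to Q_{N_E[-1]}(i^*i_*F)=Q_{i_*N_E[-1]}(i_*F)\xrightarrow{\ \tau\ }Q_{N(-E)}(i_*F).\]
This is \eqref{eq:push}, so the left square commutes.

(iii) \emph{The functor $\Phi$ is Poincar\'e.} The objects $x$ for which $\Phi Dx\to D\Phi x$ is an equivalence form a stable subcategory of $\SM$. By (ii) and Proposition \ref{prop:push}, it contains every $(0,F)$. The fibre of $(A,F)\to(A,i^*A)$ has this form, so it remains to treat $x=(A,i^*A)$. We may assume that $A$ is a vector bundle. Then $\Phi x=A$ and $Dx=(A^\vee\otimes N,0)$, so both $\Phi Dx$ and $D\Phi x$ are the shifted vector bundle $A^\vee\otimes N(-E)$. By the right square, the comparison map is the identity over the dense open subset $U$. Hence it is the identity.

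Theorem \ref{thm:loc} now applies to all three rows. By the upper half, the boundary map of the middle row is $\eta\,i^*$. The lower half gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $M=\pi^!L$. The trace identifies $M_U$ with $L_U$, and this identification extends to $M\cong\pi^*L(kE)$ for some $k$. By \eqref{eq:triangle} and the equality $\pi\tilde\iota=\iota\tilde\pi$, we have
\begin{equation}\label{eq:twist}
M(E)|_E\simeq\tilde\iota^!\pi^!L[1]\simeq\tilde\pi^!\iota^!L[1]\simeq\omega_{\tilde\pi}\otimes\tilde\pi^*(\omega_\iota\otimes L_Z).
\end{equation}
On a fibre $\mathbb P^{c-1}$ of $\tilde\pi$ this reads $\SO(-k-1)\cong\SO(-c)$, so $k=c-1$.

Write $\lambda-c+1=2a+\epsilon$ with $\epsilon\in\{0,1\}$. Then $\tilde\alpha^*L_Y\cong M((2a+\epsilon)E)$, and we can define
\[\beta=\sigma_{\SO(-aE)}\,\tilde\alpha^*:\GW^{[n]}(Y,L_Y)\to\GW^{[n]}(B,M(\epsilon E)).\]
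Since $\SO(E)$ is canonically trivial on $U$, we have $\tilde v^*\beta=\alpha^*$, which is an equivalence by homotopy invariance. By Proposition \ref{prop:push}, $\pi_*$ maps the localization sequence of $(B,E)$ to that of $(X,Z)$ and is the identity over $U$. Thus $v^*\pi_*=\tilde v^*$ and $\partial_Z=\pi_*\partial_E$.

(A) Here $\epsilon=0$, and $v^*\pi_*\beta=\alpha^*$ is an equivalence. By localization and d\'evissage, $(\pi_*\beta,\iota_*)$ is the required equivalence.

(B) Here $\epsilon=1$. Apply in turn Proposition \ref{prop:key} with $N=M(E)[n]$, composition of pushforwards, and Remark \ref{rmk:eta}:
\[\partial_Z\,\alpha^*=\pi_*\partial_E\,\tilde v^*\beta=\pi_*\tilde\iota_*\,\eta\,\tilde\iota^*\beta=\iota_*\tilde\pi_*\,\eta\,\tilde\iota^*\beta=\iota_*\,\eta\,\tilde\pi_*\tilde\iota^*\beta.\]
The map $\tilde\iota^*\beta$ is $\tilde\iota^*\tilde\alpha^*$ followed by square periodicity, with target identified by \eqref{eq:twist}. Cancelling $\iota_*$ gives the assertion. \qed

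\subsection{A union of two cells}
Call an $S$-scheme a \emph{cell} if it is a tower of affine bundles over $S$. For $W=\mathbb P^1_S$ the following result is well known, cf.\ \cite[Section 9]{HX}.

\begin{corollary}\label{cor:two}
Let $p:W\to S$ be a morphism of regular schemes, and let $E\subset W$ be an effective divisor such that $E$ and $W-E$ are cells. For every shifted line bundle $N$ on $S$, the map
\[Hp^*:K(S)\to\GW\big(W,(p^*N)(-E)\big)\]
is an equivalence.
\end{corollary}
\begin{proof}
Form $\SM$ for $(W,E,p^*N)$. Pullback gives a Poincar\'e functor $\Met(\Perf(S,N))\to\SM$, sending $F\to A$ to $(p^*A,i^*p^*F)$. Composing with $\Phi$ maps the Bott sequence of $S$ to the localization sequence of $(W,E)$. On the outer terms we get $i_*i^*p^*$ and $j^*p^*$, which are equivalences by d\'evissage and homotopy invariance. So the middle map is an equivalence. The middle functor sends $\id_A$ to $p^*A$. Hence the middle map becomes $Hp^*$ under Theorem \ref{thm:bott}, by naturality of $H$.
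\end{proof}

\section{Grassmannians}

Put $G=\Gr_d(V)$, with tautological bundle $T$. Write the flag as $V=V^0\supset V^1\supset\dots\supset V^r=0$, and fix $l$. Congruences are modulo $2$.

\subsection{Pairing Young diagrams}
Let $\kappa_s(\Lambda)$ be the number of vertical steps after the vertex $s$ on the boundary of $\Lambda$. Then $\Lambda\subset\Lambda'$ if and only if $\kappa_s(\Lambda)\leq\kappa_s(\Lambda')$ for all $s$. A \emph{block} is a set $\{\Pi\}$ with $\Pi\in\mathfrak A^l_{d,m}$, or a set $\{\Lambda,\Lambda\cup\gamma\}$ with $(\Lambda,\gamma)\in\mathfrak B^l_{d,m}$.

\begin{lemma}\label{lem:blocks}
The blocks partition the set of Young diagrams in the frame. They are intervals for some total order refining inclusion.
\end{lemma}
\begin{proof}
Call a vertex $s$ \emph{free} if $s\not\equiv d+l$. The first corner of a diagram $\Pi$ is the vertex $\Pi_d+d-\rho(\Pi)$, and $\Pi_d\equiv\Pi_1$ if $\Pi$ is even. So $\mathfrak A^l_{d,m}$ consists of the diagrams without a free corner. An addable box $\gamma$ in row $i$ and column $j$ sits at the vertex $d-i+j\equiv d+\ell(\gamma)+1$. So $(\Lambda,\gamma)\in\mathfrak B^l_{d,m}$ exactly when $\gamma$ sits at the first free corner of $\Lambda$.

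Exchanging the two steps at a free corner $s$ creates or destroys corners only at $s\pm1$, which are not free. Doing this at the first free corner is therefore an involution on the diagrams outside $\mathfrak A^l_{d,m}$. Its orbits are the two-element blocks.

Now list the numbers $\kappa_s$ for $0<s<r$: first those with $s$ not free, and then those with $s$ free, by decreasing $s$. Order the diagrams lexicographically by this list. This order refines inclusion. Let $(\Lambda,\gamma)\in\mathfrak B^l_{d,m}$, with $\gamma$ at the vertex $s$. Adding $\gamma$ raises $\kappa_s$ by one and changes no other entry. Thus a diagram between $\Lambda$ and $\Lambda\cup\gamma$ agrees with one of them up to and including the entry $\kappa_s$. The remaining entries are the $\kappa_{s'}$ with $s'<s$ free. Such an $s'$ is not a corner of $\Lambda$, so the values $\kappa_{s'\pm1}$, which are already fixed, differ by $0$ or $2$. They therefore determine $\kappa_{s'}$, and the diagram is $\Lambda$ or $\Lambda\cup\gamma$.
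\end{proof}

\begin{example}
Let $d=m=2$. For $l$ even the blocks are $\{\emptyset\}$, $\{(1),(1,1)\}$, $\{(2),(2,1)\}$, $\{(2,2)\}$. For $l$ odd they are $\{\emptyset,(1)\}$, $\{(2)\}$, $\{(1,1)\}$, $\{(2,1),(2,2)\}$.
\end{example}

\subsection{Flag varieties and the basis}
Number the vertical segments of the boundary of $\Lambda$ from the top by $q=1,\dots,k$. Let the $q$-th one have length $e_q$, lower endpoint $s_q$, and distance $a_q$ from the left edge. Following \cite{BC12}, let $p_\Lambda:\Fl(\Lambda)\to S$ parametrize flags of subbundles
\[0=T_0\subset T_1\subset\dots\subset T_k,\qquad T_q\subset V^{s_q},\qquad\mathrm{rank}(T_q/T_{q-1})=e_q.\]
Let $f_\Lambda:\Fl(\Lambda)\to G$ send a flag to $T_k$. Note that $T_q$ has rank $\kappa_{s_q}(\Lambda)$ and that $V^{s_q}/T_q$ has rank $m-a_q$.

The scheme $\Fl(\Lambda)$ is a tower of Grassmann bundles with relative tangent bundles $\sHom(T_q/T_{q-1},V^{s_q}/T_q)$, while $G$ has tangent bundle $\sHom(T,V/T)$. So $f_\Lambda$ is projective of relative dimension $-\sum e_qa_q=-|\Lambda|$. Write $t_q,u_q,t,u\in\Pic(\Fl(\Lambda))$ for the determinants of $T_q$, $V^{s_q}/T_q$, $T_k$, $V/T_k$. In additive notation, the relative canonical bundle of $f_\Lambda$ is
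\begin{equation}\label{eq:omega}
\begin{aligned}
\omega_\Lambda&=du-mt-\sum_q\big(e_qu_q-(m-a_q)(t_q-t_{q-1})\big)\\
&=\sum_q\big(e_q(u-u_q)-a_q(t_q-t_{q-1})\big).
\end{aligned}
\end{equation}

Suppose that $\Pi\in\mathfrak A^l_{d,m}$. Then $a_q\equiv\Pi_1$ for all $q$. If $a_q=0$ then $u_q=u$, if $a_q=m$ then $u_q=0$, and otherwise $e_q$ is even. Modulo squares, \eqref{eq:omega} therefore gives
\[\omega_\Pi\equiv\rho(\Pi)u+\Pi_1t\equiv\rho(\Pi)\det V+lt,\]
as in \cite[Proposition 4.8]{BC12}. Choose any line bundle $J$ and any isomorphism
\[\omega_\Pi\otimes f_\Pi^*(L\otimes\Delta^l)\cong p_\Pi^*\big(L\otimes(\det V)^{\rho(\Pi)}\big)\otimes J^2.\]

\begin{definition}\label{def:maps}
For $\Pi\in\mathfrak A^l_{d,m}$ and $(\Lambda,\gamma)\in\mathfrak B^l_{d,m}$, put
\[\xi_\Pi=f_{\Pi*}\,\sigma_J\,p_\Pi^*,\qquad\mu_\Lambda=f_{\Lambda*}\,H\big(f_\Lambda^*\Delta^{(l-\ell(\gamma))/2}\otimes p_\Lambda^*(-)\big),\]
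where $H$ takes values in $\GW^{[n-|\Lambda|]}\big(\Fl(\Lambda),\omega_\Lambda\otimes f_\Lambda^*(L\otimes\Delta^l)\big)$.
\end{definition}

\subsection{The strata}
The Schubert cell $C_\Lambda\subset G$ is the locus where $\dim(T\cap V^s)=\kappa_s(\Lambda)$ for all $s$. Number the blocks $1,\dots,b$ increasingly in the order of Lemma \ref{lem:blocks}. Let $G_\nu$ be the union of the cells belonging to the blocks $\nu,\dots,b$. The functions $\dim(T\cap V^s)$ are upper semicontinuous, so
\[G=G_1\supset G_2\supset\dots\supset G_{b+1}=\emptyset\]
is a chain of closed subsets.

\begin{lemma}\label{lem:strata}
Let $\Lambda$ be the smallest diagram of the $\nu$-th block, and give $W=G_\nu-G_{\nu+1}$ its reduced structure.
\begin{enumerate}[leftmargin=25pt,label={\rm(\arabic*)}]
\item The scheme $W$ is smooth over $S$. For a one-element block it is a cell. For a block $\{\Lambda,\Lambda\cup\gamma\}$ it contains a divisor $E$ such that $E$ and $W-E$ are cells.
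\item The image of $f_\Lambda$ lies in $G_\nu$, and $f_\Lambda$ maps $f_\Lambda^{-1}(G-G_{\nu+1})$ isomorphically onto $W$.
\item For a block $\{\Lambda,\Lambda\cup\gamma\}$, we have $\omega_\Lambda\otimes\Delta^{\ell(\gamma)}\cong\SO(-E)$ on $W$, up to a line bundle from $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a subbundle $V'\subset V$, the subbundles of $V$ with a given intersection $T'\subset V'$ and a given image $T''\subset V/V'$ form a torsor under $\sHom(T'',V'/T')$. Applying this along the flag shows that each Schubert cell is a cell in our sense.

Suppose that $\gamma$ sits at the vertex $s$. Then $W$ is defined by the rank conditions of $C_\Lambda$ with the one at $s$ left out. The same argument, applied to the flag without $V^s$, exhibits $W$ as a tower of affine bundles over the projective line $\mathbb P(V^{s-1}/V^{s+1})$. The tautological line bundle $\SO(-1)$ pulls back to $(T\cap V^{s-1})/(T\cap V^{s+1})$. Take for $E$ the preimage of the section $\mathbb P(V^s/V^{s+1})$.

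(2) At a point in the image of $f_\Lambda$, the inequality $\dim(T\cap V^s)\geq\kappa_s(\Lambda)$ holds for $s=s_1,\dots,s_k$ and for $s=r$. The left side drops by $0$ or $1$ at each step. So the inequality propagates forwards along vertical segments and backwards along horizontal ones, and holds for all $s$. Thus the image lies in $G_\nu$, and the reduced scheme $f_\Lambda^{-1}(G-G_{\nu+1})$ maps to $W$.

An addable box never sits at one of the vertices $s_q$. Hence $T\cap V^{s_q}$ is a subbundle of rank $\kappa_{s_q}(\Lambda)$ on $W$. Over $W$, the subbundle $T_q$ is contained in it and has the same rank, so the two are equal. Therefore $T\mapsto(T\cap V^{s_q})_q$ is an inverse.

(3) Work in $\Pic(W)$ modulo $\Pic(S)$, so that $u_q=-t_q$ and $u=-t$. Apart from $\SO(-1)$, the graded pieces of $T$ in (1) come from $S$. Hence $t=[\SO(-1)]=[\SO(-E)]$. Let $\gamma$ lie in row $i$ and column $j$, at the upper end of the $h$-th vertical segment. Then $t_q=0$ for $q<h$ and $t_q=t$ for $q\geq h$. Now \eqref{eq:omega} gives
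\[\omega_\Lambda=-(e_1+\dots+e_{h-1})t-a_ht=-(i-1)t-(j-1)t=(1-\ell(\gamma))t.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:grass}}
We omit the coefficient $L\otimes\Delta^l[n]$ from the notation. Let $\theta_\nu:R_\nu\to\GW(G)$ be the map $\xi_\Lambda$ or $\mu_\Lambda$ of the $\nu$-th block, and let $W$ be its stratum. By Lemma \ref{lem:strata}(2), the functor $f_{\Lambda*}$ takes values in complexes supported on $G_\nu$. So $\theta_\nu$ lifts to the middle term of the fibre sequence \eqref{eq:loc}
\[\GW_{G_{\nu+1}}(G)\to\GW_{G_\nu}(G)\to\GW_W(G-G_{\nu+1}).\]

We claim that its composite with the second map is an equivalence. By Proposition \ref{prop:push} and Lemma \ref{lem:strata}(2), this composite is a map
\[R_\nu\to\GW^{[n-|\Lambda|]}(W,\omega_\Lambda\otimes L\otimes\Delta^l)\]
followed by the d\'evissage equivalence for $W\subset G-G_{\nu+1}$. Let $p:W\to S$ be the projection. For a one-element block the displayed map is $\sigma_Jp^*$, an equivalence by homotopy invariance. For a two-element block it is $Hp^*$, taken in the twist $\omega_\Lambda\otimes L\otimes\Delta^{\ell(\gamma)}$ and followed by square periodicity. This is an equivalence by Corollary \ref{cor:two} and Lemma \ref{lem:strata}(1) and (3).

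It follows that $\GW_{G_{\nu+1}}(G)\oplus R_\nu\to\GW_{G_\nu}(G)$ is an equivalence for every $\nu$. Composing these equivalences shows that $(\theta_\nu):\bigoplus_\nu R_\nu\to\GW(G)$ is an equivalence. \qed

\begin{remark}\label{rmk:twist}
For $d=1$, our normalization of $\mu_\Lambda$ is the one used for projective bundles in \cite[Section 9]{HX}. The formula in \cite[Section 10]{HX}, read literally, is $f_{\Lambda*}Hp_\Lambda^*$ with no power of $\Delta$. This does not always give a basis.

For example, let $S$ be the spectrum of a field, $G=\mathbb P^4$ and $l=n=0$. Put $x=1-[\SO(-1)]$, so that $K_0(G)=\Z[x]/(x^5)$ and $x^\vee=-x/(1-x)$. Without the power of $\Delta$, the image in $\GW_0(G)$ would be generated by $\GW_0(S)$, $H(x)$ and $H(x^3)$. The forgetful map sends $H(y)$ to $y+y^\vee$, so it takes this image into the span of $1$, $x^2+x^3+x^4$ and $3x^4$. But it takes $H(x^3[\SO(2)])$ to $x^4$, which is not in that span. The class $H(x^3[\SO(2)])$ is the one prescribed by Definition \ref{def:maps}.
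\end{remark}

\end{document}
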